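# Stability of shocks in the discrete Josephson transmission line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study shocks in the lossy series-connected Josephson transmission line (JTL), keeping the line discrete. We find a criterion under which a shock of any amplitude is asymptotically stable against all small perturbations of finite energy. Every monotone shock in which the phase keeps its sign satisfies the criterion. We construct stable shocks, oscillatory ones among them; for large junction capacitance they exist down to about half of the critical damping. We also prove that a small sharp step obeying the jump conditions develops into a shock.

## I. Introduction

In a nonlinear transmission line, losses can balance the steepening of a front and turn it into a travelling shock. Such a wave can carry a signal only if it survives disturbances.

For the series-connected JTL, Kogan [1] calculated the velocity that a shock must have in the discrete line. He treated its profile and its formation in the continuum and the simple wave approximations (see also Ref. [2]). A recent study of a related line [3] tests stability with frozen coefficients, which does not exclude unstable modes of the front.

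Without the junction capacitance the JTL is a damped Fermi–Pasta–Ulam–Tsingou (FPUT) chain [4]. For such chains Herrmann, James and Matthies [5] proved the existence, but not the stability, of monotone fronts at large damping. For semidiscrete conservation laws, Ref. [6] derives nonlinear stability from spectral stability and verifies the latter for weak shocks.

More is known for continuous media. Viscous shocks in a gas have been treated by integrating the perturbation [7,8] and by weighted energies with a shift [9,10], and recently at arbitrary strength without a zero-mass condition [11]. There are also stability theorems for oscillatory Korteweg–de Vries–Burgers shocks [12,13] and for monotone Boussinesq fronts [14]. We know of no stability theorem for shocks in the discrete JTL or in the damped FPUT chain. The present paper supplies one, with no restriction on the amplitude.

Section II introduces the line and states the stability criterion, which is proved in Sections III and IV. In Section V we construct shocks that satisfy it. Section VI treats the formation of a shock from a step, and Section VII contains the conclusions. Two technical estimates are placed in the Appendices.

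## II. The discrete JTL

### A. The lossy line

Each junction, of inductance $L_J$, is shunted by a resistor $R_J$ and a capacitor $C_J$. Each node is grounded through a capacitor $C$, with no series resistor. We use the dimensionless time $\tau$ and charges $Q_n$ of Ref. [1] and put
$$g=\sqrt{L_J/C}\,/R_J>0,\qquad \gamma=C_J/C\ge0 .$$
From here on $c$ and $C$ denote positive constants. Define
$$(\nabla y)_n=y_{n+1}-y_n,\quad(\nabla^*y)_n=y_{n-1}-y_n,\quad\Delta=-\nabla\nabla^*,\quad M=1-\gamma\Delta .$$
The Kirchhoff equations $\dot\varphi=\nabla^*Q$ and $\dot Q=-\nabla(\sin\varphi+g\dot\varphi+\gamma\ddot\varphi)$ take the form
$$\dot\varphi=\nabla^*Q,\qquad M\dot Q=-\nabla(\sin\varphi+g\nabla^*Q).\tag{1}$$
The kernel of $M^{-1}$ decays exponentially, so (1) is a globally Lipschitz differential equation for bounded sequences. We write $\|\cdot\|$ for the $\ell^2$ norm.

### B. The shocks

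Consider a travelling wave $Y_n(\tau)=(\Phi,\mathcal Q)(x)$, where $x=U\tau-n$, $U>0$ and $\sup|\Phi|<\pi/2$. Let it tend to $(\varphi_1,Q_1)$ ahead ($x\to-\infty$) and to $(\varphi_2,Q_2)$ behind ($x\to+\infty$), with $\varphi_1\ne\varphi_2$. Then
$$U\Phi'=\mathcal Q(x+1)-\mathcal Q(x),\qquad UM\mathcal Q'=\sin\Phi(x)-\sin\Phi(x-1)+g\Delta\mathcal Q.\tag{2}$$
Integration over $x$ gives the known jump conditions [1,4]
$$Q_2-Q_1=U(\varphi_2-\varphi_1),\qquad U^2=\frac{\sin\varphi_1-\sin\varphi_2}{\varphi_1-\varphi_2}.\tag{3}$$
Put $k=\cos\Phi$ and $k_l=\cos\varphi_l$. We call the wave a shock if
$$k_1<U^2<k_2.\tag{4}$$
For a shock, $\Phi'$ and $\mathcal Q'$ decay exponentially (Appendix A).

### C. The stability criterion

We call a shock *stable* if the following holds. For every solution of (1) with $\epsilon=\|(\varphi,Q)(0)-Y(0)\|$ small enough there is a function $s(\tau)$ such that
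$$\sup_{\tau\ge0}\|(\varphi,Q)(\tau)-Y(s(\tau))\|\le C\epsilon,\tag{5}$$
$$\sup_n|(\varphi_n,Q_n)(\tau)-Y_n(s(\tau))|\to0,\qquad ds/d\tau\to1\qquad(\tau\to\infty).\tag{6}$$
Thus the profile is restored, and the velocity of the front returns to the value (3). The perturbation need not be summable.

**Theorem 1.** *A shock is stable if there are a bounded Lipschitz function $b(x)$ with $\inf b>0$ and a number $0<\vartheta<1$ such that almost everywhere*
$$(\cos\Phi-b)^2\le2\vartheta gU\,b'.\tag{7}$$
*In particular, every monotone travelling wave with $0\le\varphi_2<\varphi_1<\pi/2$ is a stable shock, for any $g>0$ and $\gamma\ge0$.*

For the last statement, note that (4) follows from (3), and take $b=\cos\Phi$.

## III. The linearized problem

Linearization of (1) about $Y$ gives $\dot u=Au$ for $u=(\psi,q)$, where
$$Au=\big(\nabla^*q,\ -\nabla M^{-1}(k\psi+g\nabla^*q)\big).\tag{8}$$
One solution is $\dot Y$. On a lattice the shock is not stationary in any frame, but it moves by one cell in the time $T=1/U$. We therefore introduce the space $\mathcal X_\mu$ of functions $u\in H^1([0,T];\ell^2)$ with
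$$u_{n+1}(T)=\mu\,u_n(0).\tag{9}$$

**Lemma 1.** *Assume (7). Let $u\in\mathcal X_\mu$ solve $\dot u=Au$, with $|\mu|\ge1$. Then $u=0$ if $\mu\neq1$, and $u$ is a multiple of $\dot Y$ if $\mu=1$.*

*Proof.* Write $\mu=e^{\lambda T}$, with $\lambda=0$ if $\mu=1$. Then $\psi_n(\tau)=e^{\lambda\tau}\psi(x)$ with $\psi\in H^1(\mathbb R)$. Elimination of $q$ gives $M\ddot\psi=\Delta(k\psi+g\dot\psi)$. After the Fourier transform in $x$ this reads
$$\hat h:=\frac{\widehat{k\psi}}{\zeta}=-\Big[g+\zeta\Big(\gamma+\frac1{4\sin^2(\kappa/2)}\Big)\Big]\hat\psi,\qquad\zeta=\lambda+iU\kappa.\tag{10}$$

If $\mu\ne1$, the two expressions for $\hat h$ have no common singular point, so $h\in H^1$. If $\mu=1$, then $\psi$ decays exponentially (Appendix A). Since $\int k\Phi'\ne0$, we can subtract a multiple of $\dot Y$ from $u$ to achieve $\int k\psi=0$, and again $h\in H^1$.

Because $\operatorname{Re}\zeta\ge0$, Eq. (10) gives
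$$-\operatorname{Re}\int\bar h\psi\ge g\int|\psi|^2.\tag{11}$$
Next, multiply the relation $k\psi=\lambda h+Uh'$ by $\bar h/b$ and integrate:
$$\operatorname{Re}\int\frac kb\,\bar h\psi\ge\frac U2\int b'\,\Big|\frac hb\Big|^2.\tag{12}$$
Let $\Sigma$ be the sum of the right-hand sides of (11) and (12), both nonnegative. By (7),
$$\Sigma\le\int|k-b|\,\Big|\frac hb\Big|\,|\psi|\le\sqrt\vartheta\,\Sigma .$$
Hence $\psi=0$. Then $\nabla^*q=0$, and $q=0$. ∎

The variable $h$ is the extra charge carried through a junction by the supercurrent. It plays the role of the integrated effective velocity of Ref. [8].

## IV. The nonlinear problem

Lemma 1 does not by itself imply stability, because long sound waves decay arbitrarily slowly. We control them by a weighted energy with a shift, an idea taken from Ref. [9]. For a strong shock we do not claim that this energy decreases at each instant. We prove an inequality integrated over time instead.

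### A. The energy balance

Let us write
$$(\varphi,Q)(\tau)=Y(s)+u(s),\qquad d\tau/ds=1+\sigma,\qquad\tau(0)=0.\tag{13}$$
The dot now means $d/ds$, and $x=Us-n$. Put
$$d=\nabla^*q,\qquad j=\sin(\Phi+\psi)-\sin\Phi,\qquad I=M^{-1}(j+gd).$$
Then (1) becomes
$$\dot u=(1+\sigma)(d,-\nabla I)+\sigma\dot Y.\tag{14}$$
We choose
$$\sigma=-\sum_nu_n\cdot\dot Y_n,\tag{15}$$
which makes (14) a closed equation in $\ell^2$. Its linear part is $\dot u=\mathcal Au:=Au+\sigma\dot Y$.

Let $w(x)\ge1$ be smooth, equal to a constant $K$ for $x\le0$ and to $1$ for $x\ge1$. The value of $K$ is fixed in Lemma 2. Define $\mathcal H=\sum_n\mathcal H_n$ by
$$\begin{aligned}\mathcal H_n&=w_nE_n+\beta(Mq)_n(\nabla\psi)_n,\\ E&=\cos\Phi-\cos(\Phi+\psi)-\psi\sin\Phi+\tfrac12q^2+\tfrac\gamma2d^2.\end{aligned}\tag{16}$$
The term with the small constant $\beta>0$ is the usual compensating term of Kawashima's method. For any choice of $w$ and $\sigma$, Eq. (14) gives the exact identity
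$$\dot{\mathcal H}_n=(1+\sigma)(J_n-J_{n+1}-\mathcal D_n)+\mathcal R_n+\sigma\mathcal S_n,\tag{17}$$
where
$$\begin{aligned}
J_n&=w_nI_nq_{n-1}-\beta d_n(Mq)_{n-1},\\
\mathcal D&=gwd^2+\beta\big[\nabla(j+gd)\,\nabla\psi-d\,Md\big],\\
\mathcal R_n&=\dot w_nE_n+(1+\sigma)(\nabla w)_nI_{n+1}q_n+w_n\dot\Phi_n(j_n-k_n\psi_n),\\
\mathcal S&=w\big(j\dot\Phi+q\dot{\mathcal Q}+\gamma d\,\nabla^*\dot{\mathcal Q}\big)+\beta\big(M\dot{\mathcal Q}\,\nabla\psi+Mq\,\nabla\dot\Phi\big).
\end{aligned}$$

Let $\mathcal H^0$ and $\mathcal B$ be the quadratic parts of $\mathcal H$ and of $\sum(-\mathcal D+\mathcal R+\sigma\mathcal S)$, extended to complex $u$ as Hermitian forms. Then $\dot{\mathcal H}^0=\mathcal B$ along solutions of $\dot u=\mathcal Au$. Since $\inf k>0$, both $\mathcal H^0$ and $\mathcal H$ are comparable with $\|u\|^2$ when $\beta$ and $\|u\|$ are small.

We also need the weaker norm
$$[u]^2=\|\nabla u\|^2+\|\rho u\|^2,\qquad\rho=(1+x^2)^{-1}.$$
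By the Cauchy–Schwarz inequality,
$$|u_n|\le C(1+|x|)^{1/2}[u].\tag{18}$$

Every term of $\mathcal R$, $\mathcal S$ and $\sigma$ contains an exponentially localized coefficient. Moreover, $\nabla(k\psi)$ differs from $k\nabla\psi$ by a localized term. For small $\beta$, the terms $gwd^2$ and $\beta k(\nabla\psi)^2$ dominate the other non-localized quadratic terms of $\sum\mathcal D$. Therefore, for every $u$ with $[u]<\infty$,
$$\|\mathcal Au\|\le C[u],\qquad|\mathcal B(u)|\le C[u]^2,\qquad\mathcal B(u)\le-c[u]^2+C\|\rho u\|^2.\tag{19}$$
Taylor's formula gives $\|\nabla(j-k\psi)\|\le C\|u\|[u]$, and $|\sigma|\le C\|u\|$. So small solutions of (14) satisfy
$$\|\dot u-\mathcal Au\|\le C\|u\|[u],\qquad|\dot{\mathcal H}-\mathcal B|\le C\|u\|[u]^2,\qquad|\mathcal H-\mathcal H^0|\le C\|u\|^3.\tag{20}$$

### B. The non-decaying modes

**Lemma 2.** *For $K$ large enough the following holds. If $u\ne0$ solves $\dot u=\mathcal Au$, satisfies (9) with $|\mu|\ge1$, and has $\int_0^T[u]^2ds<\infty$, then $\int_0^T\mathcal B(u)\,ds<0$.*

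*Proof.* First note that $u$ cannot have the form $\theta(s)\dot Y$. Indeed, in that case $\dot\theta=-\|\dot Y\|^2\theta$, which contradicts $|\mu|\ge1$.

Suppose that $\mu\ne1$. Since $\nabla u$ and $\dot u$ belong to $L^2([0,T];\ell^2)$, the identity
$$(\mu-1)u_n(0)=(\nabla u)_n(0)+\int_0^T\dot u_{n+1}\,ds$$
shows that $u\in\mathcal X_\mu$. Choose $\theta$ with $\dot\theta=\sigma$ and $\theta(T)=\mu\theta(0)$. Then $u-\theta\dot Y$ vanishes by Lemma 1, which is the excluded case.

Hence $\mu=1$, and $u_n(s)=u(x)$ with $u'\in L^2(\mathbb R)$. We may take $u$ real. Let $\bar\sigma$ be the mean of $\sigma$, and let $\dot\theta=\sigma-\bar\sigma$. The function $\tilde u=u-\theta\dot Y$ solves $\dot{\tilde u}=A\tilde u+\bar\sigma\dot Y$.

Integrate this equation in $x$. A function with derivative in $L^2$ differs from its average over a cell by an element of $L^2$, and the linearized $I$ differs from $k\tilde\psi$ in the same way. It follows that
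$$U\tilde\psi-\tilde q-\bar\sigma U\Phi\qquad\text{and}\qquad U\tilde q-k\tilde\psi-\bar\sigma U\mathcal Q$$
are constants modulo $L^2(\mathbb R)$. As $k_l\ne U^2$, at each end $u$ differs from a constant $(\psi_l,q_l)$ by an $H^1$ function. Comparing the two ends and eliminating $\bar\sigma$ by (3), we find
$$2Uq_1-(k_1+U^2)\psi_1=2Uq_2-(k_2+U^2)\psi_2.\tag{21}$$
The four limits cannot all vanish. Otherwise $\bar\sigma=0$ and $\tilde u\in\mathcal X_1$, and Lemma 1 leads again to the excluded case.

Now integrate the quadratic part of (17) over $x$. Only the limits contribute:
$$U\int_0^T\mathcal B\,ds=\Pi_2-K\Pi_1,\qquad\Pi_l=\tfrac U2(k_l\psi_l^2+q_l^2)-k_l\psi_lq_l.\tag{22}$$
The form $\Pi_1$ is positive definite because $U^2>k_1$. If $\psi_1=q_1=0$, then (21) gives
$$\Pi_2=-\frac{(k_2-U^2)(3k_2+U^2)}{8U}\,\psi_2^2 .$$
So for large $K$ the form $\Pi_2-K\Pi_1$ is negative definite on the three-dimensional space (21). ∎

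### C. The linear estimate

**Lemma 3.** *For every $\mu_0>1$ there are $c,C>0$ such that, for $1\le|\mu|\le\mu_0$ and $u\in\mathcal X_\mu$,*
$$\int_0^T\big(\mathcal B(u)+c[u]^2\big)ds\le C\int_0^T\|\dot u-\mathcal Au\|^2ds.\tag{23}$$

*Proof.* Suppose not. Since $|\mathcal B|\le C[u]^2$, there are $u^m\in\mathcal X_{\mu_m}$ with
$$\int[u^m]^2=1,\qquad\int\|\dot u^m-\mathcal Au^m\|^2\to0,\qquad\liminf\int\mathcal B(u^m)\ge0 .$$
By (18) and (19), each component $u^m_n$ is bounded in $H^1(0,T)$. Pass to a subsequence along which $\mu_m\to\mu$, each component converges uniformly, and $u^m\to u$ weakly in the norm $(\int[\,\cdot\,]^2)^{1/2}$.

The limit solves $\dot u=\mathcal Au$ and satisfies (9). By (18), $\int\|\rho(u^m-u)\|^2\to0$. Weak convergence and (19) now give
$$\int\mathcal B(u^m)\le\int\mathcal B(u)-c\int[u^m-u]^2+o(1).$$
If $u\ne0$, the first term on the right is negative by Lemma 2. If $u=0$, the second equals $-c$. Either case is a contradiction. ∎

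It follows that solutions of $\dot u=\mathcal Au$ grow more slowly than any exponential. To see this, suppose that the map $(u_n(0))\mapsto(u_{n+1}(T))$ has spectral radius greater than one. A spectral point $\mu$ of maximal modulus is an approximate eigenvalue. Adding small corrections linear in $s$ to the corresponding solutions, we get bounded $u^m\in\mathcal X_\mu$ with $\|u^m(0)\|=1$ and $\dot u^m-\mathcal Au^m\to0$. Then (23) gives
$$(|\mu|^2-1)\,\mathcal H^0(u^m(0))=\int_0^T\mathcal B(u^m)\,ds+o(1)\le o(1),$$
which is impossible.

### D. The proof of Theorem 1

Let $u$ solve (14) and be small on $[0,s_1]$. Extend it by $\max(1+s,0)\,u(0)$ for $s<0$, and by the linear equation $\dot u=\mathcal Au$ for $s>s_1$. For $|\mu|=r>1$ the series
$$\sum_m\mu^{-m}u_{n+m}(s+mT)$$
converges to an element of $\mathcal X_\mu$. Apply (23) to it and average over $\arg\mu$. By Parseval's identity,
$$\int_{\mathbb R}r^{-2\lfloor s/T\rfloor}\big(\mathcal B+c[u]^2-C\|\dot u-\mathcal Au\|^2\big)ds\le0 .$$
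For $s>s_1$ we have $\mathcal B=\dot{\mathcal H}^0$. Since the weight is nonincreasing, this region contributes at least $-\mathcal H^0(u(s_1))$. Letting $r\to1$, we obtain
$$\int_0^{s_1}(\mathcal B+c[u]^2)\,ds\le\mathcal H^0(u(s_1))+C\|u(0)\|^2+C\int_0^{s_1}\|\dot u-\mathcal Au\|^2ds .$$

Now substitute (20). The energies at $s_1$ cancel up to a cubic term, and the other remainders are absorbed on the left:
$$\int_0^{s_1}[u]^2ds\le C\|u(0)\|^2+C\|u(s_1)\|^3 .$$
As $\dot{\mathcal H}\le C[u]^2$, the same bound holds for $\|u(s_1)\|^2$. Hence
$$\|u(s_1)\|^2+\int_0^{s_1}[u]^2ds\le C\|u(0)\|^2,\tag{24}$$
with $C$ independent of $s_1$. By continuity, a solution with small $u(0)$ stays small forever, which is (5).

The function $\|\nabla u\|^2$ is integrable and has a bounded derivative, so it tends to zero. Therefore $\|u\|_\infty^2\le2\|u\|\|\nabla u\|\to0$ and $\sigma\to0$, which is (6). ∎

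The proof uses only that the current–phase relation is $C^3$ and has a positive derivative near the closed range of $\Phi$. It therefore also establishes the stability of the FPUT fronts of Ref. [5] for every force with these two properties.

## V. The existence of stable shocks

**Theorem 2.** *For every $\varphi_*<\pi/2$ there is a constant $C_0$ with the following property. Let $0\le\varphi_2<\varphi_1\le\varphi_*$, let $U$ be given by (3), and let*
$$g^2\ge(\gamma+C_0)(\cos\varphi_2-U^2).\tag{25}$$
*Then the discrete line (1) has a shock joining $\varphi_1$ to $\varphi_2$ that satisfies (7), and hence is stable.*

### A. The profile equation

Put
$$\delta=k_2-U^2,\qquad a=\frac{\delta}{gU},\qquad\nu=\frac{\gamma\delta}{g^2},\qquad\varepsilon=\frac{\sqrt\delta}{g}.$$
Condition (25) implies $\nu\le1$ and $\varepsilon\le C_0^{-1/2}$. Write $\Phi=\varphi_2+(\varphi_1-\varphi_2)v(\xi)$ with $\xi=ax$, and define
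$$f(v)=(k_2-\cos\Phi)/\delta,\qquad N(v)=v-\int_0^vf .$$

By (3), $\int_0^1f=1$. The function $f$ is a convex combination of $1-\cos[(\varphi_1-\varphi_2)v]$ and $\sin[(\varphi_1-\varphi_2)v]$, each normalized to unit integral. So the closure $\mathcal F$ of the set of these functions is compact in $C^3[-2,2]$. Every $f\in\mathcal F$ is convex on $[0,1]$, has $f(0)=0$ and $f'>0$ on $(0,1)$, and obeys $|f(-v)|\le f(v)$ there. In particular $N>0$ on $(0,1)$ and $f(1)\ge2$.

Elimination of $\mathcal Q$ from (2) gives $U^2\Phi''=\Delta(\sin\Phi+gU\Phi'+\gamma U^2\Phi'')$. With $z$ standing for $d/dx$, this equation holds if
$$v'+\mathcal JN(v)=0,\qquad\mathcal J=\Big[1+\frac Ug\,z\big(\gamma+G(z)\big)\Big]^{-1},\tag{26}$$
where
$$G(z)=\frac1{z^2}-\frac1{4\sinh^2(z/2)}=-\sum_{m\ne0}\frac1{(z-2\pi im)^2}.$$
The profile $\mathcal Q$ is then recovered by integration. For $b=k_2-\delta\,y(\xi)$ the criterion (7) reads
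$$(y-f(v))^2\le-2\vartheta y'.\tag{27}$$
We shall have $y(-\infty)=f(1)$, so that $b\ge k_1>0$.

### B. The continuum limit

Dropping $G$ replaces $\mathcal J$ by $\mathcal J_\nu=(1+\nu\,d/d\xi)^{-1}$. This gives the equation of a damped particle found in Ref. [1],
$$\nu v''+v'+N(v)=0.\tag{28}$$
Its shock oscillates when $\nu>1/4$.

**Lemma 4.** *For $f\in\mathcal F$ and $0\le\nu\le1$, Eq. (28) has a solution going from $1$ to $0$. It satisfies (27) with $\vartheta=26/27$ and a bounded Lipschitz function $y$ that equals $f(v)$ near $-\infty$.*

*Proof.* Follow the trajectory that leaves $v=1$ downwards. Until $v$ reaches zero, $-v'=\mathcal J_\nu N(v)$ is an average of earlier values of $N$, so $0<-v'\le\max N$. If $v$ never reaches zero, it decreases to zero, and we take $y=f(v)$.

Otherwise let $\xi_0$ be its first zero. The function $v+\nu v'$ has derivative $-N(v)$, and it vanishes at one point $\xi_1<\xi_0$. By concavity of $f^{-1}$,
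$$v_1:=v(\xi_1)\le\max N=\int_0^1f^{-1}(t)\,dt\le f^{-1}(1/2).$$
Put $m=f(v_1)/v_1$ and
$$P=mv,\qquad Z=m(v+\nu v'),\qquad D=Z-P=\nu P'.$$
At $\xi_1$ we have $Z=0$ and $P=P_1:=f(v_1)\le1/2$. As long as $|P|\le P_1$, convexity gives $|f(v)|\le|P|$, and hence $Z'=-P-r$ with $|r|\le P^2/2$.

Consider
$$L_1=Z^2+\nu P^2,\qquad L_2=D^2+2\nu m^2\int_0^vN .$$
Their derivatives are $L_1'=-2P^2-2Zr$ and $L_2'=-2D^2/\nu$. Since $L_1(\xi_1)=\nu P_1^2$, for all $\xi\ge\xi_1$ we retain $|P|\le P_1$, $|Z|\le1/2$ and $L_1'\le-\frac32P^2$. Also $0\le L_2\le D^2+\frac76P^2$.

Set $y_*=\frac65L_1+\frac25L_2$ and $W=-2y_*'$. Using $Z^2\le\frac53P^2+\frac52D^2$, we get
$$W\ge\tfrac{18}5P^2+\tfrac85D^2,\qquad y_*\le\tfrac{11}3P^2+\tfrac{17}5D^2 .$$
In particular $v\to0$. Since $N(v)\le v$ for $v\ge0$, we also have $y_*(\xi_1)\le2P_1^2\le P_1\le1/2$.

On $[\xi_1,\xi_0]$ we have $Z\le0\le P$. Therefore $L_1\le D^2$ and $y_*\le W$, so that
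$$(y_*-f)^2\le\max(y_*^2,P^2)\le W/2 .$$
On the same interval $-P\le Z'\le0$, whence
$$(Z^2+D^2)'\le2(P-2Z)P-2D^2=-2Z^2\le0 .$$
Thus $L_1=L_2=Z^2\le P_1^2/2\le1/8$ at $\xi_0$. For $\xi\ge\xi_0$ we then have $y_*\le1/5$, and
$$(y_*-f)^2\le\tfrac25y_*+2P^2\le\tfrac{52}{15}P^2+\tfrac{34}{25}D^2\le\tfrac{26}{27}W .$$

Finally, $y_*\le f(v)$ at $\xi_1$ and $y_*>f(v)$ at $\xi_0$. Take $y=f(v)$ before a point where these two functions meet, and $y=y_*$ after it. ∎

### C. The discrete line regained

We pass to the lattice by an implicit function argument, as Ref. [5] does for $\gamma=0$. Let $L^2_\alpha$ and $H^1_\alpha$ be the spaces with the weight $\cosh\alpha\xi$. Appendix B shows that, for a small absolute constant $\alpha<1/2$ and small $\varepsilon$,
$$\|\mathcal J\|_{L^2_\alpha\to L^2_\alpha}\le C,\qquad\|\mathcal J-\mathcal J_\nu\|_{H^1_\alpha\to L^2_\alpha}\le C\varepsilon.\tag{29}$$
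In the second of these norms $\mathcal J_\nu$ is continuous in $\nu\in[0,1]$.

Fix $(f_0,\nu_0)\in\mathcal F\times[0,1]$, with $v_0$ and $y_0$ given by Lemma 4. The linearized operator
$$\phi\mapsto\phi'+\mathcal J_{\nu_0}\big(N_0'(v_0)\phi\big)$$
maps $H^1_\alpha$ onto $L^2_\alpha$. Indeed, the inhomogeneous equation is a system of two ordinary differential equations, or a single one if $\nu_0=0$. It is hyperbolic at $-\infty$ and attracting at $+\infty$, and all its exponents have real parts of modulus at least $1/2$. It therefore has a decaying solution on the negative half-line, and the continuation of that solution decays at $+\infty$.

Let $(f,\nu)$ be near $(f_0,\nu_0)$ and let $\varepsilon$ be small. By (29), the map $\phi\mapsto(v_0+\phi)'+\mathcal JN(v_0+\phi)$ is $C^1$-close to its continuum counterpart on a ball in $H^1_\alpha$. Hence (26) has a solution $v$, with $\|v-v_0\|_{H^1_\alpha}$ as small as we please. Since $|v_0|\le1$, we may assume $\sup|\Phi|<\pi/2$.

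It remains to check (27). Translate $v_0$ so that $y_0=f_0(v_0)$ and $y_0'<0$ on $[-1,1]$. Let $\chi$ be smooth and equal to $e^{-\alpha|\xi|}\operatorname{sgn}\xi$ for $|\xi|\ge1$, and put $t=f(1)/f_0(1)$. Given $\eta>0$, we can shrink the neighbourhood so that
$$|t-1|\le\eta,\qquad|f(v)-tf_0(v_0)|\le\eta e^{-\alpha|\xi|}.$$
Then $y=ty_0+\eta\chi$ satisfies
$$(y-f(v))^2\le1.01\,t^2\,\tfrac{26}{27}\,(-2y_0')+C\eta^2e^{-2\alpha|\xi|}.$$
Outside $[-1,1]$ we have $-y'=-ty_0'+\eta\alpha e^{-\alpha|\xi|}$. Inside, $-y_0'$ is bounded away from zero. So (27) holds with $\vartheta=0.99$ once $\eta$ is small.

Finitely many such neighbourhoods cover $\mathcal F\times[0,1]$. A single bound on $\varepsilon$ therefore suffices, and Theorem 2 is proved. ∎

For $\nu_0>1/4$ the function $v_0$ changes sign, and so does $v$ when it is close to $v_0$. The theorem thus includes stable lattice shocks that overshoot their final state.

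## VI. Weak shocks: the formation from a step

For weak shocks the basin of attraction does not shrink with the amplitude. To show this we carry the method of Refs. [9,10] over to the identity (17).

**Theorem 3.** *Fix $g>0$, $\gamma\ge0$ and $0<\varphi_2<\pi/2$. There is $\epsilon_0>0$ with the following property. Let $0<\varphi_1-\varphi_2<\epsilon_0$, and let (3) hold with $U>0$. Suppose that the initial state lies within $\ell^2$ distance $\epsilon_0$ of the step equal to $(\varphi_2,Q_2)$ for $n<0$ and to $(\varphi_1,Q_1)$ for $n\ge0$. Then the solution converges to a shock in the sense of (6).*

*Proof.* As $\varphi_1\to\varphi_2$, the number $a$ is comparable with $\varphi_1-\varphi_2$, and $(f,\nu,\varepsilon)\to(2v,0,0)$. Section V gives shocks with $v\to v_0=1/(1+e^\xi)$.

By (26) and (29), $v''$ is bounded in $L^2_\alpha$. Interpolation then gives $e^{\alpha|\xi|}(v'-v_0')\to0$ uniformly. Put $p=-v_0'=v_0(1-v_0)$, and redefine $\rho=(1+\xi^2)^{-1}$. Together with (2), this yields
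$$\dot\Phi=-Ua(\varphi_1-\varphi_2)\big(p+o(1)\rho^2\big),\qquad\dot{\mathcal Q}=U\dot\Phi+o(a^2)\rho^2,$$
$$\dot k=2gU^2a^2\big(p+o(1)\rho^2\big),\qquad k=U^2+O(a).$$
In particular the $\ell^2$ distance between the step and the shock is $O(\sqrt a)$.

In (17) we now take
$$w=1+\sqrt a\,v_0,\qquad\sigma=\frac{ga\,\bar q}{U^2(\varphi_1-\varphi_2)},\qquad\bar q=a\sum pq,$$
and we use the quantities
$$[u]^2=\|\nabla u\|^2+a^2\|\rho u\|^2,\qquad\mathcal G=a^{3/2}\sum p\,(q-U\psi)^2 .$$
Uniformly in $a$,
$$\sum\rho^2|u|\le Ca^{-3/2}[u],\qquad|\sigma|\le C\min\big(\|u\|_\infty,\,a^{-1/2}[u]\big),$$
$$\|u\|_\infty^2\le2\|u\|[u],\qquad\sum_n|I_{n+1}-j_n|^2\le C[u]^2 .$$
Let $\approx$ denote equality up to $(o(1)+C\|u\|)([u]^2+\mathcal G)$.

We have $\dot w=-Ua^{3/2}p$ and $\nabla w=a^{3/2}p\,(1+O(a))$. So the cubic parts of the first two terms of $\mathcal R$ contribute at most $Ca^{3/2}\|u\|_\infty^2\sum p|u|\approx0$. Their quadratic parts give
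$$-a^{3/2}\sum p\big[\tfrac U2(k\psi^2+q^2)-k\psi q\big]\approx-\tfrac U2\mathcal G .$$
The third term of $\mathcal R$ gives $\frac12\sum\dot k\psi^2\approx ga^2\sum pq^2$. Further,
$$\sigma\sum\mathcal S\approx-ga^2\bar q\sum p\,(U\psi+q)\approx-2ga\bar q^2 .$$
For small fixed $\beta$, up to the same errors,
$$(1+\sigma)\sum\mathcal D\ge\tfrac34g\|\nabla q\|^2+c\|\nabla\psi\|^2 .$$

The only positive contribution is $ga^2\sum pq^2$. We bound it by the inequality [9]
$$\int_0^1F^2dv\le\Big(\int_0^1F\,dv\Big)^2+\frac12\int_0^1v(1-v)F'^2dv,$$
which follows by expanding $F$ in Legendre polynomials. Apply it to the piecewise linear interpolation of $q$, regarded as a function of $v_0$. The result is
$$a^2\sum pq^2\le a\bar q^2+\tfrac12\|\nabla q\|^2+O(a)[u]^2.\tag{30}$$
Hence, up to negligible terms,
$$-\dot{\mathcal H}\ge\tfrac g4\|\nabla q\|^2+c\|\nabla\psi\|^2+ga\bar q^2+\tfrac U2\mathcal G .$$

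By (30), the right-hand side controls $a^2\sum p|u|^2$. It then controls $[u]^2$, as one sees by averaging $|u_n|^2\le2|u_m|^2+2|n-m|\,\|\nabla u\|^2$ over the sites $m$ with $|\xi|\le1$. Thus $\dot{\mathcal H}\le-c[u]^2$ whenever $a$ and $\|u\|$ are below a fixed constant. This gives (24) uniformly in $a$, and (6) follows as before. ∎

## VII. Conclusions

The shocks whose velocity was calculated in Ref. [1] exist in the discrete line throughout the range (25), and they are stable against all small perturbations of finite energy. For $\gamma\gg C_0$ this range reaches down to about half of the critical damping $g=2\sqrt{\gamma(\cos\varphi_2-U^2)}$. Monotone shocks in which the phase keeps its sign are stable at any damping for which they exist. Weak shocks form from a sharp step.

The constant $C_0$ comes from a compactness argument, and we have not computed it. Theorem 1 also applies to weakly damped shocks and to shocks with $\varphi_1\varphi_2<0$ whenever they satisfy (7), but we have not determined when they do. The dissipative kinks, which violate (4), are outside its scope.

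## Appendix A: The tails

Let $\psi$ be a continuous function that tends to zero at $\pm\infty$ and solves
$$U^2M\psi''=\Delta(k\psi+gU\psi').$$
Both $\Phi'$ and the function in Lemma 1 for $\mu=1$ are of this kind.

Write $\Delta=z^2S(z)$, where $S(z)=4z^{-2}\sinh^2(z/2)$ acts as convolution with $\max(1-|x|,0)$. Two integrations give, for $l=1,2$,
$$P_l\psi=S\,[(k-k_l)\psi],\qquad P_l(z)=U^2(1-\gamma z^2S)-(k_l+gUz)S .$$
On the imaginary axis $\operatorname{Im}P_l$ vanishes only at $z\in2\pi i\mathbb Z$, where $P_l$ equals $U^2$ or $U^2-k_l\ne0$. For large $|z|$ in a thin vertical strip, $P_l=U^2(1-4\gamma\sinh^2(z/2))+O(1/|z|)$. Hence $S/P_l$ is analytic and $O(|z|^{-2})$ in some strip $|\operatorname{Re}z|\le2\omega$, and its kernel is $O(e^{-2\omega|x|})$.

Since $k\to k_2$ at $+\infty$, for every $\eta>0$ we obtain
$$|\psi(x)|\le\eta\int e^{-2\omega|x-x'|}|\psi(x')|\,dx'+C_\eta e^{-\omega x}.$$
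For small $\eta$, iteration gives $|\psi|\le Ce^{-\omega x}$. The other end is treated with $l=1$. The decay of $\mathcal Q'$ follows from that of $\Phi'$ by (2).

## Appendix B: The lattice symbol

Put $\ell=U/g$, so that $\ell a=\varepsilon^2$ and $\ell a\gamma=\nu$. Concavity of the cosine gives $U^2\ge(k_1+k_2)/2$, and so $\delta\le U^2$. Hence $a\le\ell$, $a\le\varepsilon$ and $\gamma a^2\le1$.

Consider the strip $|\operatorname{Re}z|\le\alpha a$. There the symbol $\mathcal J_\nu=(1+\ell\gamma z)^{-1}$ has modulus at most $2$.

For $|\operatorname{Im}z|\le\pi$, the function $zG(z)$ is analytic, and it is imaginary on the imaginary axis. Therefore
$$|\operatorname{Re}\,\ell z(\gamma+G)|\le\alpha(\nu+C\varepsilon^2)\le1/2 .$$
It follows that $|\mathcal J|\le2$ and $|\mathcal J-\mathcal J_\nu|\le C\ell|z|$.

For $|\operatorname{Im}z|\ge\pi$, suppose first that $z$ is at a distance of at least $10\alpha a$ from all the poles $2\pi im$. Then $z$ and all the numbers $z-2\pi im$ lie within the angle $\arcsin0.1$ of the imaginary axis. The series for $G$ shows that $z(\gamma+G)$ lies within $3\arcsin0.1<\pi/6$ of that axis, so $|\mathcal J|\le2$.

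If instead $z$ is closer than $10\alpha a$ to a pole, then for small $\alpha$
$$|\gamma+G|\ge(10\alpha a)^{-2}-a^{-2}-C\ge a^{-2}.$$
Thus $|\ell z(\gamma+G)|\ge\pi$, and again $|\mathcal J|\le2$. In both cases $|\mathcal J-\mathcal J_\nu|\le4\le2|z|$.

So $\mathcal J$ is analytic and bounded in the whole strip, and there
$$|\mathcal J-\mathcal J_\nu|\le C(1+\ell)|z|\le C\varepsilon\,|z/a| .$$
Since $z/a$ is the symbol of $d/d\xi$, Plancherel's theorem on the two boundary lines gives (29).
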